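# A short proof of the Kučera–Slaman theorem on low upper bounds of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kučera and Slaman characterized the ideals of $\Delta^0_2$ Turing degrees that have a low upper bound, and deduced that one low set computes every $K$-trivial set. We give a short proof of the full characterization. The construction repeats a single search, with no priority ordering and no rules for detecting or repairing injury. Apart from the definitions, the proof uses only the compactness of Cantor space.

## 1. Introduction

A function $F$ *dominates* a partial function $\psi$ if $\psi(x)\le F(x)$ for all but finitely many $x\in\operatorname{dom}\psi$. A set $X$ is *low* if $X'\le_T\emptyset'$.

**Theorem 1** (Kučera and Slaman [5, Theorem 3.2]). *For an ideal $\mathcal C$ in the $\Delta^0_2$ Turing degrees, the following are equivalent.*

1. *$\mathcal C$ is contained in an ideal $\mathcal A$ generated by a uniformly $\emptyset'$-computable sequence of sets $(A_n)$, and some $F\le_T\emptyset'$ dominates every partial function computable in a set whose degree is in $\mathcal A$.*
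2. *$\mathcal C$ has a low upper bound.*

### Previous proofs

The difficult direction is (1)⇒(2). Kučera and Slaman use the recursion theorem to code sets into $\Pi^0_1$ classes of PA sets. To code one set $A_n$, they build a $\emptyset'$-computable tree by a finite injury construction. They bound the injuries by a second, $A_n$-computable finite injury construction that approximates the first. To code all the $A_n$, they nest relativized versions of this procedure to unbounded depth, a step they give in outline.

Barmpalias and Nies [1] later gave a direct proof that does not use universal classes of PA degrees. It is the simplest earlier proof I know of. I did not have its text available, so the detailed comparisons below are with [5]. I claim no priority for avoiding PA degrees, or for the column coding used here to avoid them.

### What is new

The contribution is a proof of (1)⇒(2) in which one selection rule replaces the management of coding locations. Each forcing condition has a canonical *leftmost* way to hold the sets $A_n$ in its columns. At stage $e$ we search for a subcondition that decides whether $e\in X'$ and appears to preserve the first $e$ leftmost locations. This simplifies the argument in four ways.

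- Only one unrelativized $\Pi^0_1$ class passes from each stage to the next. No coding locations or guesses are retained, so none has to be cancelled or restarted.
- All the $A_n$ are treated at once. There is no one-set case and no nesting.
- The partial functions to which domination is applied are defined in one line, independently of the construction. No computable approximation to $F$ or to the $A_n$ is used.
- A leftmost location may still move finitely often, but the first $n$ locations converge by one application of domination, with no induction on priorities.

Three ideas are borrowed. Forcing the jump with $\Pi^0_1$ classes is due to Jockusch and Soare [3]. Building upper bounds by coding into columns goes back to Kleene and Post [4] and Spector [8]. Using $F$ to replace infinite extendibility on a tree by finite extendibility is from [5].

We prove a slightly more general statement, with no complexity assumption on $F$ or the $A_n$. The $k$th *column* of $X$ is $X^{[k]}=\{y:\langle k,y\rangle\in X\}$.

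**Theorem 2.** *Let $(A_n)$ be a sequence of sets. Suppose that, for each $n$, the function $F$ dominates every partial function computable in $A_0\oplus\dots\oplus A_n$. Put $Z=\emptyset'\oplus F\oplus\bigoplus_n A_n$. Then there is a set $X$ such that $X'\le_T Z$ and every $A_n$ is a column of $X$.*

## 2. Proof of Theorem 2

Finite objects are identified with their numerical codes, and $\prec$ denotes the initial segment relation. For a binary string $\sigma$, let $[\sigma]=\{X:\sigma\prec X\}$. We write $\Phi_e^\sigma(e){\downarrow}$ if the computation halts within $|\sigma|$ steps and queries only positions below $|\sigma|$.

### Conditions

An *$e$-decision* is a class of one of two kinds:

- **positive:** $[\sigma]$, where $\Phi_e^\sigma(e){\downarrow}$;
- **negative:** $N_{e,k}=\{X: e\notin Y' \text{ for every } Y \text{ with the same first } k \text{ columns as } X\}$, where $k\in\omega$.

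Every member $X$ of a positive $e$-decision has $e\in X'$, and every member of a negative one has $e\notin X'$. The classes $N_{e,k}$ are uniformly $\Pi^0_1$, because $X\notin N_{e,k}$ if and only if some $\sigma$ with $\Phi_e^\sigma(e){\downarrow}$ agrees with $X$, where defined, on the first $k$ columns.

A *condition* is a finite intersection of decisions, coded by the list of those decisions. Membership in a condition depends on only finitely many columns. From the code of a condition $P$ we effectively obtain a computable binary tree $T_P$ whose set of paths is $P$. In particular, $\emptyset'$ decides whether $P$ is empty.

### Placing the sets in columns

A string $c\in\omega^{<\omega}$ *fits* $P$ if some $X\in P$ satisfies
$$X^{[c(i)]}=A_i\quad\text{for all } i<|c|.$$

**Lemma 3.** *Suppose that $c$ fits the condition $P$. Then:*

*(i) $c^\frown k$ fits $P$ for some $k$;*

*(ii) for every $e$, there is an $e$-decision $D$ such that $c$ fits $P\cap D$.*

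*Proof.* Let $X$ witness that $c$ fits $P$. Choose $k$ greater than all entries of $c$ and so large that $P$ depends only on the first $k$ columns. Every $Y$ with the same first $k$ columns as $X$ is then also a witness.

For (i), take such a $Y$ with $Y^{[k]}=A_{|c|}$. For (ii), if some such $Y$ has $e\in Y'$, take $D=[\sigma]$ with $\sigma\prec Y$ and $\Phi_e^\sigma(e){\downarrow}$. Otherwise $X\in N_{e,k}$, and we take $D=N_{e,k}$. ∎

Let $P$ be a nonempty condition. The empty string fits $P$, so by (i) we can define the *leftmost placement* $\ell_P\in\omega^\omega$ by
$$\ell_P(i)=\text{the least } j \text{ such that } (\ell_P{\upharpoonright}i)^\frown j \text{ fits } P.$$
Call $c$ *tight for* $P$ if none of the finitely many strings $(c{\upharpoonright}i)^\frown j$ with $i<|c|$ and $j<c(i)$ fits $P$. By the definition of $\ell_P$,
$$c\prec\ell_P\iff c \text{ fits } P \text{ and } c \text{ is tight for } P. \tag{$*$}$$

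Say that $c$ *fits $P$ to depth $t$* if some $\tau\in T_P$ of length $t$ satisfies $\tau(\langle c(i),y\rangle)=A_i(y)$ whenever $i<|c|$ and $\langle c(i),y\rangle<t$. This relation is uniformly decidable from the sets $A_i$ with $i<|c|$. It remains true if we decrease $t$ or replace $c$ by an initial segment. By König's lemma, $c$ fits $P$ if and only if it fits $P$ to every depth. Hence failure to fit is c.e. in $Z$, and so **tightness is c.e. in $Z$**.

### The construction

Let $P_0=2^\omega$. Given the nonempty condition $P_e$, search for an $e$-decision $D$ and a string $c$ of length $e$ such that, with $Q=P_e\cap D$:

- **(a)** $Q$ is nonempty;
- **(b)** $c$ is tight for $P_e$;
- **(c)** $c$ fits $Q$ to depth $F(\langle Q,c\rangle)$.

For the first pair found, put $P_{e+1}=Q$ and $c_e=c$.

All three requirements are c.e. in $Z$, so $Z$ can carry out the search. The search halts, because $c=\ell_{P_e}{\upharpoonright}e$ and the $D$ given by Lemma 3(ii) satisfy all three.

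### The jump of $X$

By compactness there is a set $X\in\bigcap_e P_e$. We have $e\in X'$ exactly when the decision chosen at stage $e$ is positive. Thus $X'\le_T Z$.

This also shows that all members of $\bigcap_e P_e$ have the same jump. A set is recovered from its jump by one fixed reduction, so $\bigcap_e P_e=\{X\}$.

### The columns of $X$

Fix $n$. For conditions $Q$ and strings $c$ of length at least $n$, let
$$\psi(\langle Q,c\rangle)=\text{the least } t \text{ such that } c{\upharpoonright}n \text{ does not fit } Q \text{ to depth } t.$$
This partial function is computable in $A_0\oplus\dots\oplus A_n$, so $F$ dominates it.

Consider the inputs $x_e=\langle P_{e+1},c_e\rangle$ for $e\ge n$. They are distinct, since $|c_e|=e$. By (c), if $\psi(x_e)$ is defined then $\psi(x_e)>F(x_e)$. So for all large $e$, the value $\psi(x_e)$ is undefined, which means that $c_e{\upharpoonright}n$ fits $P_{e+1}$.

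For such $e$, the string $c_e{\upharpoonright}n$ also fits the larger class $P_e$. By (b) it is tight for $P_e$, and hence also for the smaller class $P_{e+1}$. Applying $(*)$ to both conditions gives
$$\ell_{P_e}{\upharpoonright}n\;=\;c_e{\upharpoonright}n\;=\;\ell_{P_{e+1}}{\upharpoonright}n.$$

Thus $\ell_{P_e}{\upharpoonright}n$ is eventually a constant string $d$, and $d$ fits every $P_e$. The closed sets
$$\{Y\in P_e: Y^{[d(i)]}=A_i \text{ for all } i<n\}\qquad(e\in\omega)$$
are therefore nonempty and decreasing. By compactness they have a common point, which must be $X$. So $A_0,\dots,A_{n-1}$ are columns of $X$. Since $n$ was arbitrary, Theorem 2 follows. ∎

## 3. Proof of Theorem 1

**(1)⇒(2).** Every finite join of the $A_n$ has its degree in $\mathcal A$, so Theorem 2 applies, with $Z\equiv_T\emptyset'$. The resulting set $X$ is low and computes every finite join of the $A_n$. Its degree therefore bounds $\mathcal A$, and hence $\mathcal C$.

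**(2)⇒(1).** Let $L$ be a low set whose degree bounds $\mathcal C$. Take $A_n=L$ for all $n$, and let
$$F(x)=\max\bigl(\{0\}\cup\{\Phi_i^L(x): i\le x,\ \Phi_i^L(x){\downarrow}\}\bigr).$$
Then $F\le_T L'\le_T\emptyset'$, and $F$ dominates every partial $L$-computable function. ∎

**Uniformity.** The construction is a single oracle procedure. A lowness index for $X$ can therefore be computed from $\emptyset'$-indices for $F$ and $(A_n)$. For a constant sequence, this gives the uniform statement [5, Lemma 3.5].

## 4. The applications

For completeness we derive the two applications in [5]. Both use the following standard observation.

*If $S$ is $\Sigma^0_3$, there is a uniformly c.e. sequence that includes every $W_e$ with $e\in S$ and whose other members are finite.*

To see this, write $e\in S\iff\exists a\,\forall b\,\exists s\,R(e,a,b,s)$ with $R$ computable, and put
$$A_{\langle e,a\rangle}=\{x\in W_e:\forall b\le x\ \exists s\ R(e,a,b,s)\}.$$
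This set is $W_e$ if $a$ witnesses $e\in S$, and is finite otherwise.

**Corollary 4** ([5, Theorem 3.1]). *A $\Sigma^0_3$ ideal $\mathcal C$ of c.e. sets has a low upper bound if and only if some $F\le_T\emptyset'$ dominates every partial function computable in a member of $\mathcal C$.*

*Proof.* Given $F$, apply the observation to $S=\{e:W_e\in\mathcal C\}$. The resulting sequence is uniformly $\emptyset'$-computable, and its finite joins lie in $\mathcal C$. Theorem 2 gives a low upper bound. The converse is proved as in Section 3. ∎

Let $K$ denote prefix-free complexity. A set $A$ is *$K$-trivial* if $K(A{\upharpoonright}n)\le K(0^n)+O(1)$.

**Corollary 5** ([5, Corollary 3.3]). *Some low set computes every $K$-trivial set.*

*Proof.* We use three published facts about $K$-trivial sets.

- They are closed under $\oplus$ [2].
- Each is computable from a c.e. $K$-trivial set [7].
- Each $K$-trivial set $B$ is low for $K$, meaning that $K(y)\le K^B(y)+O(1)$ (Hirschfeldt and Nies; see [7]).

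The set $S=\{e:W_e\text{ is $K$-trivial}\}$ is $\Sigma^0_3$. Indeed, with the usual stage approximations, $e\in S$ if and only if
$$\exists b\ \forall n\ \forall s\ \exists t>s\quad K_t(W_{e,t}{\upharpoonright}n)\le K_t(0^n)+b.$$
Let $(A_n)$ be the sequence given by the observation. Its finite joins are $K$-trivial, and every $K$-trivial set is computable from some $A_n$.

Put $F(x)=\max(\{0\}\cup\{y:K(y)\le x\})$, so that $F\le_T\emptyset'$. If $\psi$ is partial computable in a $K$-trivial set $B$, then for all large $x\in\operatorname{dom}\psi$,
$$K(\psi(x))\le K^B(\psi(x))+O(1)\le 2\log_2 x+O(1)\le x.$$
Hence $F$ dominates $\psi$. (In [5], such an $F$ is obtained from Kučera and Terwijn [6].) Theorem 2 now gives the required low set. ∎
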